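\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\E}{\mathcal{E}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weak Harnack inequality and the Hardy potential]{A short proof of the weak Harnack inequality and of the summability estimates for the fractional Laplacian with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this note is to give a short proof of the weak Harnack inequality of Abdellaoui, Medina, Peral and Primo for the operator with singular kernel $|x|^{-\gamma}|y|^{-\gamma}|x-y|^{-N-2s}$, which is the ground state transform of $(-\Delta)^s-\lambda|x|^{-2s}$. The proof uses one test function and needs no iteration, logarithmic estimate or covering argument. It gives every exponent $q<\frac{N}{N-2s}$ and a weak type bound at the endpoint, on arbitrary balls, and it includes the critical Hardy constant.

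We also obtain their Calder\'on--Zygmund estimate, for a larger range of $\lambda$, by summing a geometric series.
\end{abstract}

\maketitle

\section{Introduction and description of the problem}

Let $s\in(0,1)$, $N>2s$, and let $\Omega\subset\ren$ be a bounded Lipschitz domain with $0\in\Omega$. We are concerned with the problem
\begin{equation}\label{prob}
\left\{\begin{array}{rcll}
(-\Delta)^s u-\lambda\dfrac{u}{|x|^{2s}}&=&f&\text{in }\Omega,\\
u&=&0&\text{in }\ren\setminus\Omega.
\end{array}\right.
\end{equation}
Here $(-\Delta)^s$ has symbol $|\xi|^{2s}$, and $\lambda>0$ does not exceed the Hardy constant
$$\Lambda_{N,s}:=2^{2s}\frac{\Gamma^2(\frac{N+2s}{4})}{\Gamma^2(\frac{N-2s}{4})}.$$
To each such $\lambda$ corresponds an exponent $\gamma\in(0,\frac{N-2s}{2}]$ for which $|x|^{-\gamma}$ solves the homogeneous equation. By the ground state representation of \cite{FLS}, the substitution $v=|x|^\gamma u$ leads to $L_\gamma v=|x|^{-\gamma}f$, where, up to a positive factor,
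$$L_\gamma v(x):=\mathrm{P.V.}\int_{\ren}\frac{v(x)-v(y)}{|x-y|^{N+2s}}\,\frac{dy}{|x|^\gamma|y|^\gamma}.$$

The central theorem of Abdellaoui, Medina, Peral and Primo \cite[Theorem 3.3]{AMPP} is a weak Harnack inequality for $L_\gamma$. It says that, for $q<\frac{N}{N-2s}$, the infimum of a nonnegative supersolution controls its $L^q$ mean with respect to $|x|^{-2\gamma}dx$. This yields the lower bound $u\ge c|x|^{-\gamma}$ near the origin, and from it the necessary condition for the solvability of \eqref{prob}.

The proof in \cite{AMPP} adapts that of Di Castro, Kuusi and Palatucci \cite{DKP}. It passes through a logarithmic estimate, a De Giorgi iteration, a Krylov--Safonov covering argument and a Moser iteration, and it draws on weighted extension, Poincar\'e and Sobolev theorems. Later work on a different class of weighted kernels follows the same scheme; see \cite{BDOR} for small exponents and \cite{BG} for larger ones.

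We replace all of this by one observation. Let $\eta$ be a cut-off function, let $t>0$, and split
$$t\eta=w+\varphi,\qquad w=\min\{v,t\eta\},\qquad \varphi=(t\eta-v)_+.$$
Testing with $\varphi$ gives a lower bound for the mutual energy of $w$ and $\varphi$. Eliminating $w$ from this bound gives the case $q=1$. Eliminating $\varphi$ from the same bound then shows that the energy of $w$ is at most $Ct\inf v$, and the Sobolev inequality finishes the proof. The singularity of the kernel is handled by taking $\eta$ constant near the origin. The only theorem quoted is the unweighted fractional Sobolev inequality.

Both halves of the argument have precedents. The first is a variational version of the proof by Ros-Oton and Serra \cite[Theorem 2.2]{RS} of the case $q=1$ for equations in non-divergence form, where the supersolution is touched from below by a bump, as in \cite{Si}. The cross term that replaces the contact point is known from \cite{CCV,Co}. It is also among the tools of \cite{FWZ}, where a weak Harnack estimate up to the exponent $p-1$ (that is, $1$ in the linear case) is proved for double phase equations. The second half follows the classical passage from the energy of truncations to Marcinkiewicz estimates \cite{B6}. Liu and Tian \cite{LT} have recently used that passage to prove endpoint inequalities for kernels of nearly critical order, taking the subcritical weak Harnack inequality as an input. What we add is that one test function gives both halves, with no such input, and that it does so for the singular kernel of $L_\gamma$.

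The other principal result of \cite{AMPP} on \eqref{prob} extends the local theory of \cite{BOP}. If $f\in L^m(\Omega)$ with $1<m<\frac N{2s}$, then $u\in L^{m_s^{**}}(\Omega)$, $m_s^{**}:=\frac{mN}{N-2ms}$, provided that
\begin{equation}\label{J}
\lambda<J_s(m):=\Lambda_{N,s}\frac{4N(m-1)(N-2ms)}{m^2(N-2s)^2}.
\end{equation}
The counterexamples in \cite{AMPP} begin only at a higher curve $P_s(m)$, and the region in between is left open there. We give a short proof for all $\lambda<P_s(m)$.

The plan of the note is as follows. Section \ref{tools} fixes the notation and proves three elementary lemmas. Section \ref{harnack} contains the weak Harnack inequality. Section \ref{summ}, which is independent of these two, treats summability.

\section{Functional setting and auxiliary tools}\label{tools}

In Sections \ref{tools} and \ref{harnack} we assume $0<\gamma\le\frac{N-2s}2$ and write $\kappa:=\frac N{N-2s}$. The letter $C$ denotes constants depending only on $N$, $s$ and $\gamma$, and infima are essential infima. We use the Sobolev inequality \cite[Theorem 6.5]{DPV}: for measurable $u$ with compact support,
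\begin{equation}\label{sob}
\Big(\int_{\ren}|u|^{2\kappa}dx\Big)^{1/\kappa}\le C\iint\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dx\,dy.
\end{equation}

Put $h(x):=(R/|x|)^{\gamma}$. The constant $R>0$ has no effect on Definition \ref{def} or Theorem \ref{main}, and will be chosen below. Define
$$d\mu:=h^2dx,\qquad d\nu:=\frac{h(x)h(y)}{|x-y|^{N+2s}}\,dx\,dy,$$
$$\E(v,\phi):=\iint_{\ren\times\ren}(v(x)-v(y))(\phi(x)-\phi(y))\,d\nu.$$
Let $Y=Y^{s,\gamma}(\ren)$ be the Hilbert space of those $v\in L^2(d\mu)$ with $\E(v,v)<\infty$. It is stable under taking positive parts. It contains $\mathcal C_0^\infty(\ren)$, because $2h(x)h(y)\le h^2(x)+h^2(y)$ and $2\gamma<N$.

\begin{Definition}\label{def}
A function $v\in Y$ is a \emph{supersolution} in an open set $U$ if $\E(v,\varphi)\ge0$ for all nonnegative $\varphi\in\mathcal C_0^\infty(U)$.
\end{Definition}

This includes the supersolutions of $L_\gamma v=|x|^{-\gamma}f$, $f\ge0$, considered in \cite[Theorem 3.3]{AMPP}. A routine approximation (compare \cite{DV}) enlarges the class of test functions.

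\begin{Lemma}\label{test}
If $v$ is a supersolution in $U$, then $\E(v,\varphi)\ge0$ for every bounded nonnegative $\varphi\in Y$ with compact support in $U$.
\end{Lemma}

\begin{proof}
On functions supported in a fixed compact subset of $\ren\setminus\{0\}$, the norms of $Y$ and $H^s(\ren)$ are equivalent. So if $0\notin\operatorname{supp}\varphi$, it suffices to mollify. In general, take $\zeta\in\mathcal C_0^\infty(\ren)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$, and set $\zeta_\varepsilon:=\zeta(\cdot/\varepsilon)$. As $\varepsilon\to0$, we have $\zeta_\varepsilon\varphi\to0$ in $L^2(d\mu)$, while
$$\E(\zeta_\varepsilon\varphi,\zeta_\varepsilon\varphi)\le2\E(\varphi,\varphi)+2\|\varphi\|_\infty^2\,\varepsilon^{N-2s-2\gamma}\E(\zeta,\zeta)$$
stays bounded. Hence $\zeta_\varepsilon\varphi\rightharpoonup0$ in $Y$, and $\E(v,\varphi)=\lim\E(v,(1-\zeta_\varepsilon)\varphi)\ge0$.
\end{proof}

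Now fix any $x_0\in\ren$, write $B_\rho:=B_\rho(x_0)$, and choose $R:=3+|x_0|$. If $|y|\ge R/2$, then $h(y)\le2^\gamma$. If $|y|<R/2$, then $3+|y-x_0|\ge R/2$, and the integral of $h$ over these $y$ is $CR^N$. Therefore $\int h(y)(3+|y-x_0|)^{-N-2s}dy\le C$. Uniformly in $x_0$, we thus have
\begin{equation}\label{h}
h\ge1\ \text{ in }B_3,\qquad \int_{B_2}h\,dx\le C,\qquad \sup_{x\in B_2}\int_{|x-y|\ge\frac1{40}}\frac{h(y)\,dy}{|x-y|^{N+2s}}\le C.
\end{equation}

\begin{Lemma}\label{cut}
There is $\eta\in\mathcal C_0^\infty(B_2)$, with $0\le\eta\le1$ and $\eta=1$ in $B_{3/2}$, such that
$$\E(\eta,\phi)\le C\int_{B_2}\phi\,h\,dx$$
for all nonnegative $\phi\in Y$ vanishing outside $B_2$.
\end{Lemma}

\begin{proof}
Take $\eta=1$ in $B_\rho$ and $\eta=0$ outside $B_{\rho+0.1}$, with $\|\eta\|_{\mathcal C^2}\le C$, where $\rho=1.5$ if $|x_0|\ge1.7$ and $\rho=1.8$ otherwise. In both cases $\eta$ is constant in $\{|x|<\frac1{10}\}$. By symmetry,
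$$\E(\eta,\phi)=\lim_{\varepsilon\to0}\,2\int_{B_2}\phi(x)h(x)\int_{|x-y|>\varepsilon}\frac{(\eta(x)-\eta(y))h(y)}{|x-y|^{N+2s}}\,dy\,dx,$$
so we only have to bound the inner integral. The region $|x-y|\ge\frac1{40}$ is covered by \eqref{h}. The region $|x-y|<\frac1{40}$ contributes nothing if $|x|\le\frac1{20}$. If $|x|>\frac1{20}$, then in this region $|y|\ge|x|/2$ and $R\le5+|x|\le101|x|$. Hence $h+|\nabla h|\le C$ there, and
$$(\eta(x)-\eta(y))h(y)=h(x)\nabla\eta(x)\cdot(x-y)+O(|x-y|^2).$$
The first term is odd in $x-y$ and contributes zero. The second contributes at most $C$, since $s<1$.
\end{proof}

The last tool is a variant of the weighted Sobolev inequality of \cite{AB}. We derive it from \eqref{sob} by an averaging argument of the kind used for Hardy inequalities in \cite{Dy}.

\begin{Lemma}\label{wsob}
If $w\in Y$ is bounded and vanishes outside $B_2$, then
$$\Big(\int_{B_2}|w|^{2\kappa}d\mu\Big)^{1/\kappa}\le C\,\E(w,w)+C\int_{B_2}w^2h\,dx.$$
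\end{Lemma}

\begin{proof}
Let $g:=h^{1/\kappa}=(R/|x|)^\beta$, where $\beta:=\gamma/\kappa$, and set
$$D:=\iint\frac{(w(x)-w(y))^2}{|x-y|^{N+2s}}\,g(x)g(y)\,dx\,dy,\qquad H:=\int\frac{w^2g^2}{|x|^{2s}}\,dx.$$
Since $2\beta+2s<N$, $H$ is finite. For $M\ge1$, average the inequality
$$w^2(x)\le2(w(x)-w(y))^2+2w^2(y)$$
over $\{y:M|x|<|y|<2M|x|\}$, multiply by $g^2(x)|x|^{-2s}$, and integrate in $x$. For the first term use $g(x)\le(2M)^\beta g(y)$ and $|x-y|\le3M|x|$, and for the second use Fubini's theorem. The result is
$$H\le C_MD+CM^{2\beta+2s-N}H,$$
where only $C_M$ depends on $M$. Fixing $M$ large, we get $H\le CD$.

For $|x|\le|y|$ we write
$$(gw)(x)-(gw)(y)=g(y)(w(x)-w(y))+w(x)(g(x)-g(y)).$$
Here $g^2(y)\le g(x)g(y)$ and $0\le g(x)-g(y)\le g(x)\min\{1,\beta|x-y|/|x|\}$. Thus \eqref{sob}, applied to $gw$, gives
$$\Big(\int|w|^{2\kappa}d\mu\Big)^{1/\kappa}\le C(D+H)\le CD.$$

Finally, $g\le h$ in $B_3$, so $B_3\times B_3$ contributes at most $\E(w,w)$ to $D$. Any other pair that contributes has one point in $B_2$ and the other outside $B_3$. By $g\le1+h$ and \eqref{h}, these pairs give at most $C\int w^2h\,dx$.
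\end{proof}

\section{The weak Harnack inequality for nonnegative supersolutions}\label{harnack}

We can now state and prove the main result.

\begin{Theorem}[Weak Harnack inequality]\label{main}
Let $0<\gamma\le\frac{N-2s}2$, $x_0\in\ren$ and $r>0$. Let $v\in Y^{s,\gamma}(\ren)$ be a supersolution in $B_{2r}$ with $v\ge0$ in $\ren$. Then, with $C=C(N,s,\gamma)$,
\begin{equation}\label{weak}
\sup_{t>0}\ t\left(\frac{\mu(B_r\cap\{v\ge t\})}{\mu(B_r)}\right)^{1/\kappa}\le C\inf_{B_{3r/2}}v,
\end{equation}
and for every $0<q<\kappa=\frac N{N-2s}$,
\begin{equation}\label{strong}
\Big(\frac1{\mu(B_r)}\int_{B_r}v^q\,d\mu\Big)^{1/q}\le C\Big(\frac\kappa{\kappa-q}\Big)^{1/q}\inf_{B_{3r/2}}v.
\end{equation}
\end{Theorem}

\begin{proof}
The statement is invariant under dilations about the origin, so we take $r=1$. Let $\ell:=\inf_{B_{3/2}}v$, and let $\eta$ be given by Lemma \ref{cut}. For $t>0$ put
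$$w:=\min\{v,t\eta\},\qquad\varphi:=(t\eta-v)_+,\qquad\psi:=(v-t\eta)_+.$$
These are nonnegative elements of $Y$, and
$$w+\varphi=t\eta,\qquad w+\psi=v,\qquad\varphi\psi=0.$$
In particular $w$ and $\varphi$ are bounded and compactly supported in $B_2$. By Lemma \ref{test}, $\E(w,\varphi)+\E(\psi,\varphi)\ge0$. Since $\varphi\psi=0$, this reads
\begin{equation}\label{key}
\E(w,\varphi)\ge2\iint\varphi(x)\psi(y)\,d\nu\ge0.
\end{equation}

\emph{Step 1: eliminating $w$.} We use $|x-y|\le4$ in $B_2\times B_2$, then \eqref{key} with $w=t\eta-\varphi$, and then Lemma \ref{cut}:
$$\frac2{4^{N+2s}}\int_{B_2}\varphi h\,dx\int_{B_2}\psi h\,dy\le t\,\E(\eta,\varphi)-\E(\varphi,\varphi)\le Ct\int_{B_2}\varphi h\,dx.$$
If $t>\ell$, then $\varphi>0$ on a set of positive measure, and we may divide by $\int\varphi h\,dx$. So $\int_{B_2}\psi h\,dx\le Ct$. As $v\le t+\psi$, using \eqref{h} and letting $t\downarrow\ell$ we find
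\begin{equation}\label{L1}
\int_{B_2}v\,h\,dx\le C\ell.
\end{equation}

\emph{Step 2: eliminating $\varphi$.} Let $t>0$ be arbitrary. By \eqref{key} with $\varphi=t\eta-w$, Lemma \ref{cut}, $w\le v$ and \eqref{L1},
$$\E(w,w)\le t\,\E(\eta,w)\le Ct\int_{B_2}w\,h\,dx\le Ct\ell.$$
Also $\int w^2h\,dx\le Ct\ell$, because $w^2\le tv$. Since $w=t$ on $B_1\cap\{v\ge t\}$, Lemma \ref{wsob} yields
$$t^2\,\mu(B_1\cap\{v\ge t\})^{1/\kappa}\le Ct\ell.$$
By \eqref{h}, $\mu(B_1)\ge|B_1|$, and \eqref{weak} follows. Consequently
$$\frac1{\mu(B_1)}\int_{B_1}v^q\,d\mu\le\int_0^\infty qt^{q-1}\min\Big\{1,\Big(\frac{C\ell}t\Big)^\kappa\Big\}\,dt=\frac\kappa{\kappa-q}(C\ell)^q,$$
which is \eqref{strong}.
\end{proof}

\begin{remark}
Inequality \eqref{strong}, for $\gamma<\frac{N-2s}2$ and with a constant depending on $q$, is what the proof of \cite[Theorem 3.3]{AMPP} establishes. The statement printed there omits the normalization by $\mu(B_r)$. That form follows from \eqref{strong} with the extra factor $\mu(B_r)^{1/q}\le\mu(\Omega)^{1/q}$, and dilations show that such a factor is needed. The endpoint bound \eqref{weak} and the case $\gamma=\frac{N-2s}2$, that is $\lambda=\Lambda_{N,s}$, go beyond that theorem.
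\end{remark}

\begin{remark}
Step 1 rests on the interaction between distant points. It has no local counterpart, and we claim no uniformity as $s\to1$. None is claimed in \cite{AMPP} either.
\end{remark}

\section{Optimal summability for the problem with Hardy potential}\label{summ}

In this section $0<\lambda<\Lambda_{N,s}$ and $1<m<\frac N{2s}$. Set
$$a:=\frac N{2m}-s,\qquad b:=\frac N2-\frac N{2m},\qquad P_s(m):=2^{2s}\frac{\Gamma(a+s)\Gamma(b+s)}{\Gamma(a)\Gamma(b)},$$
so that $a,b>0$ and $a+b=\frac{N-2s}2$. Let $I:=(-\Delta)^{-s}$ be the Riesz potential in $\ren$, whose kernel is a positive multiple of $|x-y|^{2s-N}$. We use two classical facts \cite[Sections 4.3 and 5.10]{LL}. One is the Hardy--Littlewood--Sobolev inequality $\|Ig\|_{m_s^{**}}\le C(N,s,m)\|g\|_m$. The other is the formula for the convolution of two powers, which gives
\begin{equation}\label{powers}
I\big(|x|^{-2a-2s}\big)=\frac{|x|^{-2a}}{P_s(m)},\qquad I\big(|x|^{-2b-2s}\big)=\frac{|x|^{-2b}}{P_s(m)}.
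\end{equation}

Functions on $\Omega$ are extended by zero. For $g\in L^{\frac{2N}{N+2s}}(\Omega)$, let $Gg\in H_0^s(\Omega)$ be the energy solution of $(-\Delta)^su=g$. If $g\ge0$, testing with $(Gg)_-$ and $(Gg-Ig)_+$ shows that $0\le Gg\le Ig$. Hence $G$ extends continuously to $L^1(\Omega)$, with
\begin{equation}\label{green}
|Gg|\le I|g|,\qquad\int_\Omega\xi\,Gg\,dx=\int_\Omega g\,G\xi\,dx\quad\text{for }\xi\in L^\infty(\Omega).
\end{equation}
Weak solutions are defined in \cite{AMPP} by testing with functions $G\xi$, where $\xi$ is bounded and H\"older continuous. By \eqref{green}, $u$ is therefore a weak solution of \eqref{prob} exactly when $|x|^{-2s}u\in L^1(\Omega)$ and
\begin{equation}\label{integral}
u=G\big(\lambda|x|^{-2s}u+f\big).
\end{equation}

\begin{Theorem}\label{CZ}
Let $f\in L^m(\Omega)$ and $\lambda<P_s(m)$. Then \eqref{prob} has exactly one weak solution $u$ in $L^{m_s^{**}}(\Omega)$, and
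\begin{equation}\label{CZest}
\|u\|_{L^{m_s^{**}}(\Omega)}\le\frac{C(N,s,m)}{1-\lambda/P_s(m)}\,\|f\|_{L^m(\Omega)}.
\end{equation}
If $m\ge\frac{2N}{N+2s}$, then $u$ is the energy solution. Moreover $J_s(m)\le P_s(m)$, so all of this holds under condition \eqref{J}.
\end{Theorem}

The proof relies on the following inequality of Herbst \cite{He}; see also \cite{KPS} for its role in the $L^p$ theory of Schr\"odinger operators. We include its proof by Schur's test.

\begin{Lemma}\label{herbst}
The operator $Sg:=|x|^{-2s}Ig$ has norm at most $1/P_s(m)$ on $L^m(\ren)$.
\end{Lemma}

\begin{proof}
Write $P:=P_s(m)$ and $e:=|x|^{-N/m}$. Then \eqref{powers} says that $Se=e/P$ and $S^*(e^{m-1})=e^{m-1}/P$, where $S^*$ is the transposed operator. For $g\ge0$, H\"older's inequality gives $(Sg)^m\le(Se)^{m-1}S(g^me^{1-m})$. Hence
$$\int(Sg)^m\,dx\le P^{1-m}\int g^me^{1-m}S^*(e^{m-1})\,dx=P^{-m}\int g^m\,dx.\qedhere$$
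\end{proof}

\begin{proof}[Proof of Theorem \ref{CZ}]
By \eqref{green} and Lemma \ref{herbst}, $T:=|x|^{-2s}G$ has norm at most $1/P_s(m)$ on $L^m(\Omega)$. So $g:=\sum_{k\ge0}(\lambda T)^kf$ is the only solution of $g=\lambda Tg+f$ in $L^m(\Omega)$, and $\|g\|_m\le(1-\lambda/P_s(m))^{-1}\|f\|_m$. The function $u:=Gg$ satisfies \eqref{integral}, and \eqref{CZest} follows from $|u|\le I|g|$. If $m\ge\frac{2N}{N+2s}$, then $u\in H_0^s(\Omega)$ solves \eqref{prob} in the energy sense, by the definition of $G$.

Let $\tilde u\in L^{m_s^{**}}(\Omega)$ be another weak solution. By continuity, choose $p\in(1,m)$ with $\lambda<P_s(p)$. H\"older's inequality shows that $\tilde g:=\lambda|x|^{-2s}\tilde u+f$ lies in $L^p(\Omega)$, and $\tilde g=\lambda T\tilde g+f$ by \eqref{integral}. As $\lambda T$ is a strict contraction on $L^p(\Omega)$, we get $\tilde g=g$ and $\tilde u=u$.

To compare the two curves, let $c:=\frac{a+b}2$ and
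$$F(z):=\frac{\Gamma(z+s)}{\Gamma(z+1)}=\frac1{\Gamma(1-s)}\int_0^1\tau^{z+s-1}(1-\tau)^{-s}\,d\tau.$$
The Cauchy--Schwarz inequality gives
$$J_s(m)=\Lambda_{N,s}\frac{ab}{c^2}=2^{2s}ab\,F(c)^2\le2^{2s}ab\,F(a)F(b)=P_s(m).\qedhere$$
\end{proof}

\begin{remark}
Theorem \ref{CZ} contains \cite[Theorem 4.2]{AMPP} and the $L^{m_s^{**}}$ estimate of \cite[Theorem 4.9]{AMPP}. For $m\ge\frac{2N}{N+2s}$ it reaches the curve at which the counterexamples of \cite[Lemma 4.4]{AMPP} begin. We claim no priority for this range, which is also accessible through the Riesz kernel bounds of \cite{FMS}. Those bounds rest on the heat kernel estimates of \cite{BGJP}, which the argument above does not need.
\end{remark}

\end{document}
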